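\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gJ}{\mathrel{\mathscr J}}
\newcommand{\gH}{\mathrel{\mathscr H}}
\newcommand{\T}{\mathcal T}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rs}[1]{\Vert #1\Vert}
\newcommand{\pfitem}[1]{\medskip\noindent(#1).}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Structure of almost all regular semigroups}
\author{Claude}
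\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an asymptotic formula for the number of regular semigroups of order $n$, both labelled and up to isomorphism, and describe almost all of them. Almost every regular semigroup is a band with two $\gJ$-classes: up to duality, it consists of the constant mappings of a set, together with a family of retractions onto a fixed subset. The proof is based on reconstructing a regular semigroup from its posets of principal one-sided ideals and a limited number of products. We also show that there are $\exp(\Theta(n^{3/2}))$ inverse semigroups of order $n$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Much of the structure of a regular semigroup $S$ is carried by its principal one-sided ideals. East \cite{East} showed that for an idempotent $e$, the regular part of $Se$ is a kind of inflation of the local monoid $eSe$, in which $e$ is expanded to the left zero band of all right identities of $Se$. The expansion can be enormous. The principal left ideals of the full transformation semigroup $\T_Z$ are the semigroups $\T(Z,A)$ of mappings with range contained in a subset $A$, and each of the $|A|^{|Z\setminus A|}$ retractions of $Z$ onto $A$ is a right identity of $\T(Z,A)$; see \cite[Sections 3.3 and 5.3]{East}. We will see that this one source of freedom outweighs all the others that a regular semigroup has. Our subject is the following question.
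\begin{itemize}
\item[] \emph{How many regular semigroups of order $n$ are there, and what does a typical one look like?}
\end{itemize}

Questions of this type have a long history. For groups, the leading term of the logarithm of the number of isomorphism classes is known at the worst orders, by work of Higman, Sims and Pyber; see \cite{Pyber}. For lattices, and hence semilattices, the logarithm is known up to a constant factor \cite{KL,KW}. For arbitrary semigroups, Kleitman, Rothschild and Spencer \cite{KRS} asserted that almost all are $3$-nilpotent; see \cite{DM,DFM} for exact counts of such semigroups, and \cite{DFM} for a discussion of the status of the argument in \cite{KRS}. That assertion gives no information about regular semigroups, since a non-trivial nilpotent semigroup is never regular, and we make no use of it. We know of no earlier asymptotic estimate for regular semigroups, or for bands.

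Our answer is that the number of regular semigroups on $[n]=\{1,\ldots,n\}$ is
\[
\big(1+n^{-(1/2+o(1))n}\big)\cdot 2\sum_{\substack{k+a+b=n\\ k,a\geq1,\ b\geq0}}\frac{n!}{k!\,a!\,b!}\,a^{kb}
\ =\ \left(\frac{(1+o(1))\,n}{2\mathrm e\log n}\right)^{n^2/4}.
\]
The sum counts the bands formed from $k$ right identities of $\T(Z,A)$ and the constant mappings of $Z$, where $|A|=a$ and $|Z|=a+b$, and the factor of $2$ accounts for their duals. In particular, \emph{almost every finite regular semigroup consists entirely of idempotents}. Division by $n!$ gives the asymptotic number of isomorphism classes.

The paper is organised as follows.

Section \ref{sect:prelim} collects the facts we need about Green's relations, and introduces the bands just described, which we call \emph{standard}.

Section \ref{sect:recon} is algebraic. We start from the posets of principal left and right ideals of a regular semigroup, together with its principal factors, and identify the further products needed to recover the multiplication. The main result is Proposition \ref{prop:cost}. Roughly, it says that whenever one of these products has $m$ possible values, about $m$ elements lose their freedom everywhere else in the multiplication table, and that these losses add up over the $\gJ$-classes.

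Section \ref{sect:count} turns this into an enumeration. The outcome is Proposition \ref{prop:main}: nearly all regular semigroups contain a standard band with very few elements outside it, and each element outside reduces the count by a factor of $n^{(1/2-o(1))n}$.

Section \ref{sect:main} contains the main results, Theorems \ref{thm:labelled} and \ref{thm:iso}, which treat labelled semigroups and isomorphism classes. Corollary \ref{cor:classes} gives consequences for bands, orthodox semigroups, completely regular semigroups and regular monoids.

Finally, Section \ref{sect:inverse} shows that inverse semigroups are far scarcer (Theorem \ref{thm:inverse}).

\section{Preliminaries}\label{sect:prelim}

All semigroups are finite; see \cite{Howie} for background. Logarithms are natural unless a base is shown. We assume throughout that $n$ is sufficiently large. Asymptotic notation refers to $n\to\infty$, and is uniform in all other parameters.

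\subsection{Green's relations and traces}\label{subsect:Green}

Let $S$ be a regular semigroup. The pre-orders $\leq_{\mathscr L}$, $\leq_{\mathscr R}$ and $\leq_{\mathscr J}$ are given by inclusion of the principal ideals $Sx$, $xS$ and $SxS$; the first two determine the third. We write $J_x$ for the $\gJ$-class of $x$, and so on, and we write $\leq$ for the order on $\gJ$-classes. The following facts and their duals are used freely.
\begin{itemize}
\item If $x\leq_{\mathscr R}y$ and $x\gJ y$, then $x\gR y$ (\emph{stability}).
\item Every $\gL$-class contains an idempotent, and meets every $\gR$-class of its $\gJ$-class.
\item If $e$ is an idempotent and $x\gL e\gR y$, then $xy\in R_x\cap L_y$ and $H_x=xH_e$.
\end{itemize}
For a $\gJ$-class $J$, let $r_J$ and $l_J$ be the numbers of $\gR$- and $\gL$-classes in $J$, and let $g_J$ be the size of its $\gH$-classes, so that $|J|=r_Jl_Jg_J$. The \emph{trace} of $J$ is the partial operation on $J$ consisting of those products that remain in $J$. We call $J$ a \emph{left zero class} if $l_J=g_J=1$; in this case $xy=x$ for all $x,y\in J$. \emph{Right zero classes} are defined dually.

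\begin{lemma}\label{lem:trace}
There are $\exp(O(N\log^2(2N)))$ possible traces on a given set of size $N$.
\end{lemma}

\begin{proof}
By the Rees Theorem, a trace is specified by a factorisation $N=rlg$, a bijection with $[r]\times[g]\times[l]$, a group structure on $[g]$, and one of at most $(g+1)^{rl}\leq2^N$ sandwich matrices. The group has a generating set of size at most $\log_2g$, and is determined by these generators and their right translations.
\end{proof}

\begin{lemma}\label{lem:RZ}
If $Z$ is a right zero class and $Z\leq J_x$, then $xz=z$ and $zx\in Z$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Write $z=uxv$, and put $p=zu$. From $z=z^2=pxv$ we obtain $p,px\in Z$, so $pxz=z$. It follows that $xz\in Z$, and then $xz=p(xz)=z$. Finally, $(zx)z=z$ gives $zx\in Z$.
\end{proof}

\subsection{Standard bands}\label{subsect:standard}

Let $X$, $A$ and $B$ be disjoint sets, with $X$ and $A$ non-empty. Put $Z=A\cup B$, and let $\phi:B\times X\to A$ be any function. Define a product on $S=X\cup Z$ by
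\[
sz=z,\qquad sx=\begin{cases}s&\text{if $s\in X\cup A$}\\ \phi(s,x)&\text{if $s\in B$}\end{cases}
\qquad\text{for $s\in S$, $z\in Z$ and $x\in X$.}
\]
This is associative. Indeed, both bracketings of $s_1s_2s_3$ equal $s_3$ if $s_3\in Z$; they equal $s_2s_3$ if $s_2\in Z$ and $s_3\in X$; and they equal $s_1s_2$ if $s_2,s_3\in X$. Every element is idempotent. We call these semigroups and their duals \emph{standard bands}.

The minimal ideal of $S$ is $Z$, and $A=ZX$, so the product determines $X$, $A$, $B$ and $\phi$. If $|S|\geq3$, it also determines which of the two dual constructions was used. Hence there are exactly $2F(n)$ standard bands on $[n]$, where we define
\[
F(n)=\sum\frac{n!}{k!\,a!\,b!}\,a^{kb}\qquad\text{and}\qquad M(n)=\max a^{kb}.
\]
The sum and maximum are over integers $k,a\geq1$ and $b\geq0$ with $k+a+b=n$. Clearly
\begin{equation}\label{eq:FM}
M(n)\leq F(n)\leq3^nM(n).
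\end{equation}

\begin{lemma}\label{lem:M}
We have
\begin{itemize}
\item[\emph{(i)}] $\log M(n)=\frac{n^2}4\big(\log\frac n{2\mathrm e\log n}+o(1)\big)$,
\item[\emph{(ii)}] $\log M(n)-\log M(n-1)=(\frac12+o(1))\,n\log n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Up to a rounding error of $O(n\log n)$, we are maximising $\frac14(n-a)^2\log a$ over real $a\in[1,n]$. The maximum occurs when $2a\log a=n-a$, so that $a\sim n/(2\log n)$, and substitution gives the result.

\pfitem{ii} By (i), any maximising triple has $k,b\sim n/2$ and $\log a\sim\log n$. Changing $k$ by $1$ therefore changes $kb\log a$ by $(\frac12+o(1))n\log n$. Apply this to maximising triples for $n$ and for $n-1$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $X$ be a left zero class and $Z$ a right zero class of a regular semigroup. If $Z<X$ or $X<Z$, then $X\cup Z$ is a standard band.
\end{lemma}

\begin{proof}
By duality, assume $Z<X$. By Lemma \ref{lem:RZ}, $xz=z$ for $x\in X$ and $z\in Z$, and the set $A=ZX$ is contained in $Z$. Since $(zx)x'=zx$ for $x,x'\in X$, we have $px'=p$ for all $p\in A$ and $x'\in X$.
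\end{proof}

\section{Reconstruction from principal one-sided ideals}\label{sect:recon}

\begin{itemize}
\item[] {\bf\boldmath In this section, $S$ is a regular semigroup on $[n]$, and ``class'' means ``$\gJ$-class''.}
\end{itemize}
List the classes as $J_1,\ldots,J_h$ in such a way that each $I_j=J_1\cup\cdots\cup J_j$ is an ideal. The words \emph{earlier} and \emph{later} refer to this list. The \emph{skeleton} of $S$ consists of the list, the traces of the classes, and the pre-orders $\leq_{\mathscr L}$ and $\leq_{\mathscr R}$. Thus the skeleton tells us the idempotents, and all of the sets $Sx$ and $xS$.

\subsection{Products and blocks}\label{subsect:blocks}

The first lemma is a form of the basic property of Nambooripad's sandwich sets \cite{Nam}.

\begin{lemma}\label{lem:sandwich}
Let $x,y\in S$. Then $Sx\cap yS$ contains an idempotent. If $e$ is $\leq_{\mathscr J}$-maximal among its idempotents, then $xe,ey,xy\in J_e$ and $xy=(xe)(ey)$.
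\end{lemma}

\begin{proof}
Any idempotent $e=ux=yv$ satisfies $e=uxyv\leq_{\mathscr J}xy$. If $c$ is an inverse of $xy$, then $ycx$ is such an idempotent, and $x(ycx)y=xy$. So a maximal $e$ satisfies $e\gJ xy$. Since $e=u(xey)v$, all of $xe$, $ey$ and $xey$ lie in $J_e$. Now $xey=xyvy$, so stability gives $xy=xeyw$ for some $w\in S$. Multiplying on the left by $u$ gives $ey=eyw$, and hence $xy=xey$.
\end{proof}

In particular, the skeleton determines the class in which each product lies.

For each class $J$, choose an idempotent $e_J\in J$, and sets of representatives for the $\gL$-classes and for the $\gR$-classes of $J$. Let $U_J\sub L_{e_J}$ consist of one element from each $\gH$-class of $L_{e_J}$, together with a smallest generating set for the group $H_{e_J}$. Define $V_J\sub R_{e_J}$ dually. We make all these choices by a rule depending only on the skeleton. Writing $u_J=|U_J|$ and $v_J=|V_J|$, we have
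\begin{equation}\label{eq:uv}
r_J\leq u_J\leq r_J+\log_2g_J\qquad\text{and}\qquad l_J\leq v_J\leq l_J+\log_2g_J.
\end{equation}
For a left zero class, $U_J=J$ and $v_J=1$.

Let $K$ be earlier than $J$. Consider the products $zx$, where $z$ is one of the representatives of the $\gL$-classes of $K$, and $x\in U_J$. Those that lie in $K$ are the \emph{entries} of the \emph{right block} of $(J,K)$. There are at most $u_Jv_K$ entries. The \emph{left block} of $(J,K)$ is defined dually, and has at most $v_Ju_K$ entries.

\begin{lemma}\label{lem:blocks}
The multiplication on $I_j$ is determined by the skeleton, the multiplication on $I_{j-1}$, and the left and right blocks of the pairs $(J_j,K)$ with $K$ earlier than $J_j$.
\end{lemma}

\begin{proof}
Put $J=J_j$ and $L=L_{e_J}$, and let $K$ be earlier than $J$. By the \emph{right action} of $x$ on $K$ we mean the partial map $z\mapsto zx$ from $K$ to $K$. Its domain is known from the skeleton. By Lemma \ref{lem:sandwich} and duality, it suffices to determine the right action on $K$ of each $x\in J$.

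First let $x\in U_J$. If $z'\gL z$ in $K$, then $z'=cz$ for some $c\in K$, which can be found from the trace. When $zx\in K$, the product $z'x=c(zx)$ is also given by the trace. So the right block determines the action of $x$. Every element of $L$ is a product, within the trace of $J$, of elements of $U_J$, so the actions of the elements of $L$ are obtained by composition.

Now let $x\in J$ be arbitrary. Take an idempotent $e\in L_x$ and an element $w\in R_e\cap L$, so that $xw\in L$. Since $ww'=e$ for some $w'$, the map $p\mapsto pw$ is an injection from $K\cap Se$ into $K$. Thus, if $z,zx\in K$, then $zx$ is the unique $p\in K\cap Se$ with $pw=z(xw)$.
\end{proof}

\subsection{Witnesses and frames}\label{subsect:frames}

We next limit the possible values of an entry $zx$, using the equations $(zx)w=z(xw)$ for a small set of elements $w$. From now on we write
\[
\lam=\log n\qquad\text{and}\qquad\theta=\lam^6.
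\]
A class is \emph{small} if it has fewer than $\theta$ elements. A class that is not small is \emph{long} if it is a left or right zero class, and is \emph{thick} otherwise. The next lemma is the familiar random construction of a distinguishing set; cf.~\cite{Babai}.

\begin{lemma}\label{lem:sample}
Each long left zero class $X$ has a non-empty subset $W_X$ of size at most $\lam^4$ with the following property. If $p,p'\in S$ and $pw=p'w$ for all $w\in W_X$, then $px\neq p'x$ for at most $|X|/\lam^2$ elements $x\in X$.
\end{lemma}

\begin{proof}
Choose $\lfloor\lam^4\rfloor$ elements of $X$ independently and uniformly. The property fails with probability at most $n^2(1-\lam^{-2})^{\lfloor\lam^4\rfloor}<1$.
\end{proof}

Fix such a \emph{sample} $W_X$ in each long left zero class, and dually in each long right zero class.

We now define sets $W_j\sub I_j$ of \emph{right witnesses}, starting from $W_0=\varnothing$. Write $p\sim_jp'$ if $pw=p'w$ for all $w\in W_j$. Suppose $W_{j-1}$ has been defined, and put $J=J_j$. For each earlier class $K$, choose a largest subset of $K\cap Se_J$ whose elements are all $\sim_{j-1}$-related. This set $T$ is the \emph{target} of the right block of $(J,K)$, and $m=\max(1,|T|)$ is the \emph{width} of the block. The block is \emph{heavy} if $m>\theta$. We form $W_j$ from $W_{j-1}$ by adding
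\begin{itemize}
\item the sample $W_J$, if $J$ is a long left zero class, and
\item the idempotent $e_J$, if the right block of some pair $(J,K)$ is heavy.
\end{itemize}
Left witnesses, and the targets and widths of left blocks, are defined dually.

In the target of each heavy block of a pair $(J,K)$, join the numerically least element to each of the others by an edge. We say that these $m-1$ edges \emph{come from} $J$, and call them right or left edges according to the block. Let $s_K$ be the total number of edges in the class $K$.

\begin{lemma}\label{lem:forest}
The right edges in a class $K$ form a forest, and so do the left edges; thus $s_K<2|K|$. A long left zero class has no right edges, and a long right zero class has no left edges.
\end{lemma}

\begin{proof}
Suppose the right edges contain a cycle (possibly of length $2$). Let $J=J_j$ be the earliest class from which an edge of the cycle comes, and let $T$ be the corresponding target. Edges coming from later classes join $\sim_j$-related elements. On the other hand, distinct elements of $T$ are not $\sim_j$-related, since $e_J\in W_j$ and $pe_J=p$ for all $p\in T$. Passing to $\sim_j$-classes, we obtain a non-empty closed walk without repeated edges in the star on $T$, which is impossible.

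If $K$ is a long left zero class, then $pw=p$ for $p\in K$ and $w\in W_K$, so the right block of every pair $(J,K)$ has width $1$. The remaining statements are dual.
\end{proof}

Thus the edges in a long class $K$ form a forest on the vertex set $K$, and the number of components is
\[
\rs K=|K|-s_K.
\]
The \emph{frame} of $S$ consists of the following data, together with the duals of (F3) and (F4).
\begin{itemize}
\item[(F1)] The skeleton.
\item[(F2)] All samples and targets. These determine the witnesses, widths and edges.
\item[(F3)] The products $xw$ and $wx$, for all $j$, all $x\in U_{J_j}$ and all $w\in W_{j-1}$.
\item[(F4)] For each edge $\{p,p'\}$ in a long right zero class, coming from $J$ say, and for each long left zero class $X$ earlier than $J$, the list of triples $(x,px,p'x)$ with $x\in X$ and $px\neq p'x$.
\end{itemize}
We fix the arbitrary choices above once for each $S$, so that each regular semigroup on $[n]$ has a single frame. By Lemma \ref{lem:sample}, the number of possibilities for one list in (F4) is at most
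\begin{equation}\label{eq:list}
(n^3+1)^{|X|/\lam^2}\leq\exp(4|X|/\lam).
\end{equation}

\begin{lemma}\label{lem:allframes}
The total number of frames is $\exp(O(n^2))$.
\end{lemma}

\begin{proof}
For (F1) this follows from Lemma \ref{lem:trace}. There are at most $2^{n+2nh}$ choices for (F2). There are at most $\lam^4n/\theta+2n/(\theta-1)=O(n/\lam^2)$ witnesses, by Lemma \ref{lem:forest}, and each accounts for at most $2n$ products in (F3) or its dual. For (F4), use \eqref{eq:list} and the fact that the long classes contain fewer than $n$ edges.
\end{proof}

\subsection{Semigroups with a given frame}\label{subsect:cost}

Let $X$ be a long left zero class and $Z$ a long right zero class. Their \emph{mixed block} is the right block of $(X,Z)$ if $X$ is later than $Z$, and the left block of $(Z,X)$ otherwise. By Lemma \ref{lem:RZ} and its dual, its entries are all the products $zx$ with $z\in Z$ and $x\in X$ if the two classes are comparable, and it has no entries if they are not.

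We define the \emph{cost} of a block of width $m$ to be
\[
\begin{cases}
\rs X\,\rs Z\log m&\text{if it is the mixed block of $X$ and $Z$}\\
u_Jv_K\log m&\text{if it is the right block of $(J,K)$, and is not mixed}\\
v_Ju_K\log m&\text{if it is the left block of $(J,K)$, and is not mixed.}
\end{cases}
\]
Let $\Phi$ be the sum of the costs of all blocks. It depends only on the frame.

\begin{prop}\label{prop:cost}
Suppose the frame and the multiplication on $I_{j-1}$ are given, and put $J=J_j$. Consider a block of a pair $(J,K)$, of width $m$ and cost $c$.
\begin{itemize}
\item[\emph{(i)}] There are at most $\exp(c)$ possibilities for the block.
\item[\emph{(ii)}] If the block is mixed and heavy, then there are at most $\exp(c-\rs J\log m)$.
\end{itemize}
Consequently, at most $\exp(\Phi)$ regular semigroups have the given frame.
\end{prop}

\begin{proof}
By duality, we may assume that we have a right block. An entry $zx$ belongs to $K\cap Se_J$. For each $w\in W_{j-1}$, the element $xw\in I_{j-1}$ is recorded in (F3), so $(zx)w=z(xw)$ is known. We also know $pw$ for all $p\in K$. Hence $zx$ is confined to a known set of $\sim_{j-1}$-related elements of $K\cap Se_J$, and has at most $m$ possible values. This proves (i) for blocks that are not mixed.

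Now let the block be mixed, with $J=X$ and $K=Z$. We may assume that $Z<X$. Regard the block as a matrix with rows indexed by $Z$ and columns by $X$. Every edge $\{x,x'\}$ in $X$ comes from a class later than $X$, and hence later than $Z$. For each $z\in Z$, the dual of (F4) either tells us that $zx=zx'$, or gives both values. So the matrix is determined by $\rs X$ columns, one from each component of the forest on $X$.

Next fix a column $x$, and let $\{p,p'\}$ be an edge in $Z$, coming from the class $Y$.
\begin{itemize}
\item If $Y$ is later than $X$, then (F4) either tells us that $px=p'x$, or gives both values.
\item If $Y$ is earlier than $X$, then $e_Y\in W_{j-1}$, so $e_Yx\in I_{j-1}$ is recorded in (F3). Thus $px=p(e_Yx)$ and $p'x=p'(e_Yx)$ are both known.
\item If $Y=X$, then $px=pe_Xx=pe_X=p$, and likewise $p'x=p'$.
\end{itemize}
In each case, the value at either end of the edge determines the value at the other. So the column is determined by $\rs Z$ entries, one from each component of the forest on $Z$, and (i) follows. If the block is heavy, then by the third case no entry is needed from the component containing its target, and this gives (ii).

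The final assertion follows from (i) and Lemma \ref{lem:blocks}, by induction on $j$.
\end{proof}

\section{Enumeration}\label{sect:count}

Call a frame \emph{popular} if it is the frame of at least $M(n)\exp(-n^2\sqrt\lam)$ regular semigroups. By Lemma~\ref{lem:allframes},
\begin{equation}\label{eq:unpopular}
\text{at most $M(n)\exp(-n^2)$ regular semigroups on $[n]$ have a frame that is not popular.}
\end{equation}
We first find the rough shape of a popular frame. We then bound the number of popular frames, and the cost of each, in terms of their distance from the frame of a standard band. Put $\ve=\mathrm e^{-22}$, and call a class \emph{large} if it is long and has at least $\ve n$ elements.

\subsection{The shape of a popular frame}\label{subsect:shape}

Consider any frame. We use the following notation.
\begin{itemize}
\item $\alpha$ and $P$ are the sums of $|X|$ and $\rs X$, respectively, over the long left zero classes $X$.
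\item $\beta$ and $Q$ are the corresponding sums over the long right zero classes.
\item $d_0=n-\alpha-\beta$, and $d_*\leq d_0$ is the number of elements in thick classes.
\item $u$ and $v$ are the sums of $u_J$ and $v_J$ over all classes that are not small, and $u_*$ and $v_*$ are the corresponding sums over the thick classes.
\end{itemize}
A thick class $J$ has $g_J\geq2$ or $r_J,l_J\geq2$, and in either case $r_J+l_J\leq|J|/2+2$. Since $|J|\geq\theta$, it follows from \eqref{eq:uv} that
\begin{equation}\label{eq:thick}
u_*+v_*\leq(\tfrac12+o(1))\,d_*.
\end{equation}

Write $\Phi=\Phi_1+\Phi_2+\Phi_3+\Phi_4$, where $\Phi_1$ is the cost of the mixed blocks, $\Phi_2$ that of the other blocks between long classes, $\Phi_3$ that of the blocks involving a small class, and $\Phi_4$ that of the remaining blocks. All widths are at most $n$. Two long classes $J$ and $K$ contribute at most $\lam(|J|+|K|)$ to $\Phi_2$, and at most $\lam$ if one is left zero and the other right zero. So if there are $h'$ long classes, then
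\begin{equation}\label{eq:124}
\Phi_1\leq\lam PQ,\qquad\Phi_2\leq\lam nh',\qquad\Phi_4\leq\lam\big(uv-(u-u_*)(v-v_*)\big)\leq\lam(u_*v+uv_*).
\end{equation}
If a heavy block of $(J,K)$ involves a small class, then this class is $J$, and so $|J||K|\leq\theta n$. Using $\log m\leq\log\theta+(m-1)/\theta$ for the heavy blocks, and $\log m\leq\log\theta$ for the others, we obtain
\begin{equation}\label{eq:3}
\Phi_3\leq2nd_0\log\theta+nt_0,
\end{equation}
where $t_0<2n$ is the number of edges coming from small classes.

\begin{lemma}\label{lem:shape}
In a popular frame, the following hold.
\begin{itemize}
\item[\emph{(i)}] Each of $u,v,\alpha,\beta,P,Q$ is $(\frac12+o(1))n$. In particular, $d_0=o(n)$, and the long classes contain $o(n)$ edges.
\item[\emph{(ii)}] Some mixed block has width $n^{1-o(1)}$, and so does every mixed block between large classes.
\item[\emph{(iii)}] If $K$ and $Y$ are large right zero classes, with $K$ earlier than $Y$, then $|K\cap Sy|=o(n)$ for all $y\in Y$. The dual statement also holds.
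\end{itemize}
\end{lemma}

\begin{proof}
(i) and (ii). By Lemma \ref{lem:M}(i) and Proposition \ref{prop:cost}, $\Phi\geq(\frac14-o(1))\lam n^2$. Since $h'\leq n/\theta$, we have $\Phi_2+\Phi_3=o(\lam n^2)$, and also
\[
P\leq\alpha\leq u-u_*\leq\alpha+o(n)\qquad\text{and}\qquad Q\leq\beta\leq v-v_*\leq\beta+o(n).
\]
Thus $\Phi_1+\Phi_4\leq\lam uv$ by \eqref{eq:124}, while $u+v\leq n-d_0/2+o(n)$ by \eqref{eq:thick}. This forces $u,v\sim n/2$ and $d_0=o(n)$. Therefore $\Phi_4=o(\lam n^2)$ and $\Phi_1\geq(\frac14-o(1))\lam n^2$, which gives $P,Q\sim n/2$ and proves (i).

Now $\Phi_1/(PQ)=(1-o(1))\lam$ is a weighted average of the numbers $\log m\leq\lam$ over the mixed blocks. By (i), a mixed block between large classes has weight at least $\ve^2$. This proves (ii).

\pfitem{iii} Let $y\in Y$, and put $D=K\cap Sy$ and $\delta=\min(\ve,|D|/n)$. We count the semigroups with the given frame again, this time first choosing the map $x\mapsto yx$ on $S$, in at most $n^n$ ways. Note that $zx=z(yx)$ for all $z\in D$ and $x\in S$.

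Let $X$ be a long left zero class. We claim that in the mixed block of $X$ with $K$, or with $Y$, at least $\delta n|X|/2$ of the positions require no choice.
\begin{itemize}
\item If $X$ is later than $Y$, then $yx$ lies in a class earlier than $X$ for all $x\in X$. So the entries $zx=z(yx)$ with $z\in D$ are known when we reach $X$.
\item If $X$ is earlier than $Y$ but $X\not<Y$, then the mixed block of $X$ and $Y$ has no entries.
\item If $X<Y$, then $yX\sub X$ by the dual of Lemma \ref{lem:RZ}. If $|yX|\geq|X|/2$, we use the fact that $y'x=x$ for all $y'\in Y$ and $x\in yX$. Otherwise, we use the fact that each entry $zx$ with $z\in D$ and $x\in X\setminus yX$ repeats the entry $z(yx)$.
\end{itemize}
This proves the claim. Allow $n$ values in every other position of a mixed block, and bound all other blocks by Proposition \ref{prop:cost}. The logarithm of the number of semigroups with the given frame is then at most
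\[
\lam(\alpha\beta-\delta n\alpha/2)+o(\lam n^2)=\tfrac14(1-\delta+o(1))\lam n^2.
\]
Since the frame is popular, $\delta=o(1)$.
\end{proof}

\subsection{The number of popular frames}\label{subsect:number}

Consider a popular frame. If it has large classes of both kinds, choose a large left zero class $X$ and a large right zero class $Z$ with $\rs X$ and $\rs Z$ as great as possible. We call these the \emph{main classes}, and their mixed block the \emph{main block}. It is heavy, by Lemma \ref{lem:shape}(ii); let $a$ be its width. If the frame does not have large classes of both kinds, then there are no main classes, and we put $a=1$. Let
\begin{itemize}
\item $d_1$ be the number of elements in long classes that are not large,
\item $d_2$ be the number of elements in large classes that are not main,
\item $t$ be the number of edges in long classes, other than the $a-1$ edges from the main block.
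\end{itemize}
The \emph{type} of the frame is $(d_0,d_1,d_2,t)$, and we write $d=d_0+d_1+d_2$ for the number of elements outside the main classes. Note that
\begin{equation}\label{eq:PQ}
P+Q+a=n+1-d_0-t,
\end{equation}
and that, by Lemma \ref{lem:forest}, blocks other than the main block account for at most $t+2d_0$ edges in all.

\begin{lemma}\label{lem:frames}
The logarithm of the number of popular frames of type $(d_0,d_1,d_2,t)$ is at most
\[
3nd_1+O(n(d_0+1))+o(n(d+t)).
\]
\end{lemma}

\begin{proof}
The number of classes is $h\leq2+d_0+d/\theta$. So the list of classes and the data (F2) contribute $O(nh)$ to the logarithm, which is within the stated error. A long class has only two possible traces, so by Lemma \ref{lem:trace} the traces contribute $O(h+nd_0)$.

The two pre-orders can be specified on all pairs involving an element outside the large classes in at most $2^{4n(d_0+d_1)}\leq\exp(3n(d_0+d_1))$ ways. Within a large class they are given by the trace. There are at most $1/\ve$ large classes. Let $K$ and $Y$ be two of them, with $K$ earlier. Between these, $\leq_{\mathscr L}$ is specified by the sets $K\cap Sy$ with $y\in Y$. If either class is left zero, then it is a single $\gL$-class, and there are at most $2^n$ possibilities. If both are right zero, then Lemma \ref{lem:shape}(iii) leaves $\exp(o(n^2))$ possibilities. In this case one of the two is not main, so $d\geq\ve n$ and $o(n^2)=o(nd)$. The pre-order $\leq_{\mathscr R}$ is treated dually.

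For (F3), the main left zero class $X$ contains at most $\lam^4+1$ right witnesses. Each accounts for at most $2\sum_{J\neq X}u_J\leq2(d+1)$ products. The same holds for the left witnesses in the main right zero class, so together these contribute $O(\lam^5(d+1))$. Any other witness is in the sample of a non-main class, or arises from a heavy block other than the main block. These contribute at most
\[
2n\lam\left(\frac{\lam^4d}\theta+\frac{t+2d_0}{\theta-1}\right)=o(n(d+t)).
\]

Finally, the lists in (F4) or its dual for edges from the main block involve only non-main classes. By \eqref{eq:list} they contribute at most $4nd/\lam$, and the remaining lists contribute at most $4nt/\lam$.
\end{proof}

\subsection{The cost of a popular frame}\label{subsect:fine}

The next lemma shows that it is wasteful to divide the available targets among several mixed blocks.

\begin{lemma}\label{lem:Phi1}
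A popular frame of type $(d_0,d_1,d_2,t)$ satisfies
\[
\Phi_1\leq\log M(n+1)-(\tfrac12-o(1))\,n\lam\,(d_0+t/10)-4nd_1-nd_2/10.
\]
\end{lemma}

\begin{proof}
Index the mixed blocks by $i$. If block $i$ is between the classes $X$ and $Z$, let $m_i$ be its width and put $\omega_i=\rs X\rs Z/(PQ)$. Thus $\sum\omega_i=1$ and $\Phi_1=PQ\sum\omega_i\log m_i$. Put $\mu_i=m_i$ for the main block, $\mu_i=\frac56m_i$ for every other heavy mixed block, and $a^*=a+\lfloor9t/10\rfloor$. The sum of $m_i-1$ over the heavy non-main blocks is at most $t$, and each has $m_i>\theta$, so $\sum\mu_i\leq a^*$. In particular, $a^*\geq n^{1-o(1)}$ by Lemma \ref{lem:shape}(ii).

For a heavy block, the inequality $\log x\leq x-1$ gives
\[
\omega_i\log\mu_i\leq\omega_i\log(\omega_ia^*)+\mu_i/a^*-\omega_i.
\]
The sum of $\mu_i/a^*-\omega_i$ over the heavy blocks is at most the total weight of the non-heavy blocks. For a non-heavy block we have $1+\log m_i\leq\log a^*-20$. Hence
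\[
\sum\omega_i\log m_i\leq\log a^*-\sum\omega_i\kappa_i,
\qquad\text{where}\qquad
\kappa_i=\begin{cases}0&\text{for the main block}\\ -\log(\frac65\omega_i)&\text{for the other heavy blocks}\\ 20&\text{for the non-heavy blocks.}\end{cases}
\]
If block $i$ involves a class that is not large, then $\omega_i\leq3\ve$ by Lemma \ref{lem:shape}(i), so $\kappa_i\geq20$. Any other non-main block has $\omega_i\leq\frac12$ by the choice of the main classes, so $\kappa_i\geq\frac12$.

For a long class $J$, put $\kappa(J)=0$ if $J$ is main, $\kappa(J)=\frac12$ if $J$ is large but not main, and $\kappa(J)=20$ otherwise. Then $\kappa_i$ is at least the average of $\kappa$ over the two classes of block $i$. The non-main long classes contain at most $t$ edges, and so
\[
PQ\sum\omega_i\kappa_i\geq\frac{\min(P,Q)}2\sum_J\kappa(J)\rs J\geq\frac n5\sum_J\kappa(J)\rs J\geq4nd_1+nd_2/10-4nt.
\]
Finally, $PQ\log a^*\leq\log M(P+Q+a^*)$ by the definition of $M$. Here $P+Q+a^*\leq n+1-d_0-t/10$ by \eqref{eq:PQ}, and $P+Q\sim n$. Repeated application of Lemma \ref{lem:M}(ii) completes the proof, the term $4nt$ being absorbed in $o(n\lam t)$.
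\end{proof}

Suppose a regular semigroup on $[n]$ has a left zero class and a right zero class that are comparable, each with at least $n/3$ elements, and suppose fewer than $\lam^2$ elements lie outside these classes. We then call their union the \emph{core} of the semigroup, and the number of elements outside it the \emph{defect}. The core is a standard band, by Lemma \ref{lem:core}.

\begin{prop}\label{prop:main}
Among the regular semigroups on $[n]$,
\begin{itemize}
\item[\emph{(i)}] at most $M(n)\exp(-n\lam^2/30)$ have no core,
\item[\emph{(ii)}] at most $M(n)\,n^{-(1/2-o(1))nd}$ have a core and defect $d$, for each $1\leq d<\lam^2$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:unpopular}, we need only consider popular frames. Since there are only $O(n^4)$ types, we may fix the type $(d_0,d_1,d_2,t)$.

If there is a non-main long class, then $h'\leq3d/\theta$; if not, then $\Phi_2\leq\lam$. Also $t_0\leq t+2d_0$. So \eqref{eq:thick}--\eqref{eq:3} and Lemma \ref{lem:shape}(i) give
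\[
\Phi_2\leq\lam+o(nd),\qquad\Phi_3=o(n\lam(d_0+t)),\qquad\Phi_4\leq(\tfrac14+o(1))\,n\lam d_*.
\]
Let $\Psi$ be the logarithm of the number of popular frames of our type. By Lemmas \ref{lem:frames} and \ref{lem:Phi1}, each such frame satisfies
\begin{equation}\label{eq:total}
\Phi+\Psi\leq\log M(n+1)-(\tfrac12-o(1))\,n\lam d_0+\tfrac14n\lam d_*-n(d_1+d_2)/20+O(n).
\end{equation}
Here we have discarded the terms in $t$, whose sum is not positive.

\pfitem{i} If $d\geq\lam^2$, then since $d_*\leq d_0$, the right side of \eqref{eq:total} is at most
\[
\log M(n+1)-nd/20+O(n)\leq\log M(n)-n\lam^2/25.
\]
If $d<\lam^2$, then the main classes exist, and have size $(\frac12+o(1))n$ by Lemma \ref{lem:shape}(i). They are comparable, since the main block has a non-empty target. So in this case the semigroup has a core.

\pfitem{ii} If there is a core, then its two classes are the main classes, and the defect is $d$. All other classes are small, so $d=d_0$ and $d_*=0$. Applying Proposition \ref{prop:cost}(ii) to the main block, we may subtract $(\frac12-o(1))n\lam$ from $\Phi$, by Lemma \ref{lem:shape}. By Lemma \ref{lem:M}(ii), this replaces $\log M(n+1)$ in \eqref{eq:total} by $\log M(n)+o(n\lam)$, and the result follows.
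\end{proof}

\section{Almost all regular semigroups}\label{sect:main}

\subsection{Labelled semigroups}\label{subsect:labelled}

\begin{thm}\label{thm:labelled}
The number of regular semigroups on $[n]$ is
\[
\big(1+n^{-(1/2+o(1))n}\big)\cdot2F(n)=\left(\frac{(1+o(1))\,n}{2\mathrm e\log n}\right)^{n^2/4}.
\]
The proportion of them that are not standard bands is $n^{-(1/2+o(1))n}$.
\end{thm}

\begin{proof}
There are $2F(n)$ standard bands on $[n]$. Any other regular semigroup has no core or has positive defect, so there are at most $M(n)\,n^{-(1/2-o(1))n}$ of them, by Proposition \ref{prop:main}. Conversely, adjoining a new identity to a standard band on $[n-1]$ gives a band with three $\gJ$-classes, which is not standard. There are at least $M(n-1)$ of these. Now apply \eqref{eq:FM} and Lemma \ref{lem:M}.
\end{proof}

\begin{cor}\label{cor:classes}
\begin{itemize}
\item[\emph{(i)}] The numbers of bands, of orthodox semigroups and of completely regular semigroups on $[n]$ are all asymptotic to $2F(n)$.
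\item[\emph{(ii)}] The proportion of regular semigroups on $[n]$ that are not bands is $n^{-(1+o(1))n}$.
\item[\emph{(iii)}] The number of regular monoids on $[n]$ is asymptotic to $2nF(n-1)$, and almost all of them are standard bands with an identity adjoined.
\end{itemize}
\end{cor}

\begin{proof}
(i). Each of these families contains the standard bands, and consists of regular semigroups.

\pfitem{ii} A regular $\gJ$-class containing a non-idempotent has at least two elements. So a non-band has no core or has defect at least $2$, and Proposition \ref{prop:main} gives the upper bound. For the lower bound, adjoin a group of order $2$ to a standard band on $[n-2]$, letting both of its elements act as identities on the band. This gives at least $M(n-2)=M(n)\,n^{-(1+o(1))n}$ regular semigroups.

\pfitem{iii} The $\gJ$-class of the identity is a group, so it lies outside any core. A monoid of defect $1$ is therefore a standard band with an identity adjoined, and there are exactly $2nF(n-1)$ monoids of the latter kind. By Proposition \ref{prop:main}, there are at most $M(n)\,n^{-(1-o(1))n}=o(M(n-1))$ others.
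\end{proof}

\subsection{Isomorphism classes}\label{subsect:iso}

The error term in Theorem \ref{thm:labelled} is larger than $1/n!$, so passing to isomorphism classes requires some control of automorphisms. Consider disjoint sets $X,A,B\sub[n]$ of sizes $k,a,b$, with $k,a\geq1$. We call the triple $(X,A,B)$, and the standard bands built from it, \emph{balanced} if $k,b\geq n/3$ and $a\geq2$. An unbalanced triple has
\begin{equation}\label{eq:unbalanced}
a^{kb}\leq n^{2n^2/9}\leq M(n)\exp(-n^2).
\end{equation}

\begin{lemma}\label{lem:aut}
Let $(X,A,B)$ be balanced, and choose $\phi:B\times X\to A$ uniformly at random. For any $j\geq1$, the expected number of automorphisms of the resulting standard band that move at least $j$ points is at most $\exp(-jn/60)$.
\end{lemma}

\begin{proof}
An automorphism is a permutation $\pi$ that preserves $X$, $A$ and $B$, and satisfies $\phi(z\pi,x\pi)=\phi(z,x)\pi$ for all $(z,x)\in B\times X$. Fix a permutation $\pi$ preserving the three sets. Suppose it moves $i$ points, of which $i_A$ are in $A$, and moves $c$ of the pairs in $B\times X$. Then $c\geq(i-i_A)n/6$.

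If $\pi$ is an automorphism, then the values of $\phi$ on at least $c/2$ of the moved pairs are forced by its values on the other moved pairs, and $\phi$ sends fixed pairs to fixed points. So this event has probability at most
\[
2^{-c/2}(1-i_A/a)^{kb-c}\leq\exp\Big(-\frac c3-\frac{i_A(kb-c)}n\Big)\leq\exp\Big(-\frac c6-\frac{i_Akb}{6n}\Big)\leq\exp(-in/54).
\]
At most $n^i$ permutations move exactly $i$ points. Summing over $i\geq j$ gives the result.
\end{proof}

\begin{thm}\label{thm:iso}
The number of regular semigroups of order $n$ is asymptotic to $2F(n)/n!$ up to isomorphism, and to $F(n)/n!$ up to isomorphism and anti-isomorphism. In either sense, almost all of them are standard bands with trivial automorphism group.
\end{thm}

\begin{proof}
The number of isomorphism classes is $\frac1{n!}\sum_S|{\Aut(S)}|$, where $S$ runs over the regular semigroups on $[n]$. By \eqref{eq:unbalanced} and the case $j=1$ of Lemma \ref{lem:aut}, the standard bands contribute $(2+o(1))F(n)$ to the sum, and those with non-trivial automorphisms contribute $o(F(n))$. We show that the other semigroups contribute $o(M(n))$.

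For those with no core, this follows from Proposition \ref{prop:main}(i) and $|{\Aut(S)}|\leq n!$.

Next consider those whose core is unbalanced, or has an automorphism moving at least $\sqrt n$ points. By \eqref{eq:unbalanced} and Lemma \ref{lem:aut}, there are at most $2\cdot4^nM(n)\exp(-n^{3/2}/60)$ choices for the core, and there are at most $n^{2n\lam^2}$ choices for the remaining products. The resulting number is $o(M(n)/n!)$.

Every automorphism of $S$ preserves the core. So in all remaining cases every automorphism moves fewer than $\sqrt n+\lam^2$ points, and $|{\Aut(S)}|\leq n^{2\sqrt n}$. As the defect is positive, Proposition \ref{prop:main}(ii) shows that the contribution is again $o(M(n))$.

Finally, no standard band of order at least $3$ is isomorphic to its dual, which gives the second formula.
\end{proof}

\begin{rem}\label{rem:TXA}
Let $S=X\cup Z$ be as constructed in Section \ref{subsect:standard}. Right multiplication gives a homomorphism $S\to\T_Z$, which sends $Z$ onto the constant mappings, and $X$ into the set of right identities of $\T(Z,A)$. If two elements of $X$ have the same image, then transposing them is an automorphism. So the homomorphism is injective when $|A|\geq2$ and $\Aut(S)$ is trivial, and this yields the description of a typical regular semigroup given in Section \ref{sect:intro}. For $e\in X$ we have $Se=X\cup A$ and $eSe=\{e\}\cup A$. The inflation studied in \cite{East} thus replaces $e$ by $X$, which is typically about half of $S$.
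\end{rem}

\section{Inverse semigroups}\label{sect:inverse}

An inverse semigroup has no non-trivial left or right zero classes, so none of the standard bands of order at least $3$ is inverse. Here the count is governed by the semilattice of idempotents. We use the fact that there are $\exp(\Theta(n^{3/2}))$ lattices on $[n]$; the lower bound is due to Klotz and Lucht \cite{KL}, and the upper bound to Kleitman and Winston \cite{KW}. The same estimate holds for semilattices, since a finite semilattice becomes a lattice when a top element is adjoined.

\begin{thm}\label{thm:inverse}
The number of inverse semigroups of order $n$, labelled or up to isomorphism, is $\exp(\Theta(n^{3/2}))$.
\end{thm}

\begin{proof}
Semilattices are inverse, and $\log n!=o(n^{3/2})$, so it suffices to prove the upper bound for semigroups $S$ on $[n]$. By Lemma \ref{lem:trace} and the estimate just quoted, we may fix the $\gJ$-classes, their traces, and the semilattice $E$ of idempotents. The traces determine the inversion map.

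A \emph{restriction} of $x\in S$ is a product $ex$, where $e\in E$ and $e\leq xx^{-1}$; it lies in $R_e$. Call it \emph{immediate} if $xx^{-1}$ covers $e$. The map $e\mapsto e'=(ex)^{-1}(ex)$ is an order isomorphism from the idempotents below $xx^{-1}$ to those below $x^{-1}x$, and $e'\gJ e$. We have
\[
e'x^{-1}=(ex)^{-1},\qquad\text{and}\qquad e(xy)=(ex)(e'y)\quad\text{if $x^{-1}x=yy^{-1}$},
\]
the last product being in a trace. Every element of a class $J$ is a product, within the trace, of elements of $V_J$ and their inverses. So the immediate restrictions of the elements of the sets $V_J$ determine all immediate restrictions, and hence by iteration all restrictions. These determine $S$, since any product $xy$ equals the trace product $(ex^{-1})^{-1}(ey)$, where $e=x^{-1}xyy^{-1}$.

Each class $J$ has $l_J=r_J\leq\sqrt{|J|}$ idempotents, and $v_J\leq l_J(1+\log_2|J|)$ by \eqref{eq:uv}. The isomorphisms $e\mapsto e'$ show that all idempotents of $J$ cover the same number of idempotents from any given class. As $ex$ has at most $|J_e|$ possible values, the logarithm of the number of choices for $S$ is at most
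\begin{equation}\label{eq:covers}
\sum_{f\text{ covers }e}(1+\log_2|J_f|)\log|J_e|.
\end{equation}
Let $E_i=\{e\in E:2^i\leq|J_e|<2^{i+1}\}$, so that $|E_i|\leq2^{-i/2}n$. Fix $i$ and $j$, and for $e\in E_j$ let $c_e$ be the number of elements of $E_i$ covering $e$. Two distinct idempotents cover at most one common element, namely their product, so $\sum_ec_e(c_e-1)\leq|E_i|^2$. By the Cauchy--Schwarz inequality,
\[
\sum_ec_e\leq|E_j|+|E_i|\sqrt{|E_j|}\leq n+2^{-i/2-j/4}n^{3/2}.
\]
Each of these covering pairs contributes at most $(i+2)(j+1)$ to \eqref{eq:covers}. Summing over $0\leq i,j\leq\log_2n$ shows that \eqref{eq:covers} is $O(n^{3/2})$.
\end{proof}

\end{document}
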